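\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\ast{*}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Jac}{Jac}

\title[Contact homeomorphisms and volume]{Contact homeomorphisms, volume, and the flexibility of conformal factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that two contact forms of equal volume for the same cooriented contact structure on a closed connected manifold are related by a contact homeomorphism that is a strict contactomorphism on an open set of full measure. The approximating contactomorphisms can be taken to have uniformly bounded conformal factors. We also prove the Oxtoby--Ulam homeomorphic measures theorem for contact homeomorphisms. Our methods settle Usher's question of whether bounds on the volume distortion of a contact homeomorphism come from bounds on conformal factors. The answer is yes in $L^p$ for every finite $p$, but no for uniform bounds: a generic volume-preserving contact homeomorphism is not bounded above or below near any point.
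\end{abstract}
\maketitle

\section{Introduction}

Let $(Y,\xi=\ker\alpha)$ be a closed connected contact manifold of dimension $2n+1\geq 3$. Following \cite{U}, a \textbf{contact homeomorphism} is a homeomorphism of $Y$ which is a $C^0$-limit of contactomorphisms. Such maps retain a good deal of contact geometry. The smooth ones are contactomorphisms \cite{MSrig}. The image of a closed Legendrian submanifold is Legendrian whenever it is smooth \cite{DS}, and there are similar results for characteristic foliations of surfaces \cite{SS} and for coisotropic submanifolds of cosphere bundles \cite{AIKL}.

This paper concerns what contact homeomorphisms retain of the contact \emph{form}. By a contact form we will always mean a form $\beta=u\alpha$ with $u>0$ smooth. We write $u=\beta/\alpha$, and $\mu_\beta$ for the measure given by $\beta\wedge(d\beta)^{n}$. We abbreviate $\mu=\mu_\alpha$, and assume $\mu(Y)=1$ whenever we use this abbreviation. The \textbf{conformal factor} of a contactomorphism $g$ is the positive function $f_g$ with $g^*\alpha=\pm f_g\alpha$. It has two interpretations. On one hand it is a Jacobian:
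\begin{equation}\label{jac}\mu(g(E))=\int_E f_g^{n+1}d\mu.\end{equation}
On the other hand $g$ conjugates the Reeb flow of $f_g\alpha$ to that of $\pm\alpha$. The second interpretation severely restricts the first. For example a volume-preserving contactomorphism must preserve the Reeb foliation (see \cite{OS} on the scarcity of such maps). Likewise Moser's theorem on volume forms \cite{Mos} has no analogue for contact forms, since every invariant of the Reeb flow is an obstruction.

Both interpretations survive in the theory of M\"uller and Spaeth \cite{MSp}, where the conformal factors of the approximating sequence are required to converge uniformly. Usher \cite[Definition 2.5]{U} introduced a weaker condition. A contact homeomorphism $\psi$ is \textbf{bounded below near} $q\in Y$ if it is the $C^0$-limit of contactomorphisms $\psi_m$ with $f_{\psi_m}\geq c$ on a fixed neighborhood $O$ of $q$, for some $c>0$; being \textbf{bounded above} is defined similarly. Lower bounds of this kind are the hypothesis of the coisotropic rigidity theorem \cite[Theorem 1.2]{U}. They refer to an approximating sequence, but by \cite[Proposition 2.7]{U} they imply a condition on $\psi$ alone: after possibly shrinking $O$ and $c$,
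\begin{equation}\label{vol}\mu(\psi(V))\geq c^{n+1}\mu(V)\quad\mbox{for all open }V\subset O.\end{equation}
The second part of the following question is raised in \cite{U} just after that proposition.

\begin{question}\label{mainq}
In what ways can a contact homeomorphism distort volume? If it obeys (\ref{vol}) near a point, must it be bounded below near that point?
\end{question}

We answer both parts. Our main result says that, once a set of measure zero is discarded, contact homeomorphisms see no invariant of a contact form other than its total volume. This is so even for those that are bounded above and below.

\begin{theorem}\label{main}
Let $\beta=u\alpha$ be a contact form with $\mu_\beta(Y)=\mu_\alpha(Y)$, and let $J$ be an open interval, with compact closure in $(0,\infty)$, that contains $u(Y)$. Then there are contactomorphisms $\psi_m$, contact isotopic to the identity and $C^0$-converging to a homeomorphism $\psi$, and an open set $\Omega\subset Y$ of full measure, such that:
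\begin{itemize}
\item[(i)] each function $\psi_m^*\beta/\alpha$ takes values in $J$;
\item[(ii)] on any compact subset of $\Omega$ we have $\psi_m=\psi$ and $\psi_m^*\beta=\alpha$ for all large $m$.
\end{itemize}
In particular $\psi$ is bounded above and below near every point, and it restricts to a smooth strict contactomorphism $(\Omega,\alpha)\to(\psi(\Omega),\beta)$ between open sets of full measure.
\end{theorem}

\begin{remark}
By (i) and (ii), $\psi_m^*\beta/\alpha\to 1$ in $L^p$ for every $p<\infty$. So, as a statement of smooth contact geometry, any invariant of contact forms on $(Y,\xi)$ that is continuous in such an $L^p$ topology is a function of the volume. The restriction on $p$ is sharp. If the convergence were uniform then $\psi$ would conjugate the two Reeb flows, because a topological contact isotopy is determined by its Hamiltonian \cite{MSp}. But $\alpha$ and $\beta$ might be the forms on a round sphere and on an irrational ellipsoid of the same volume.
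\end{remark}

Without bounds on conformal factors one can reach singular measures too. Call a Borel probability measure on $Y$ \textbf{good} if it has no atoms and is positive on nonempty open sets. Oxtoby and Ulam \cite{OU} showed that these are precisely the images of $\mu$ under homeomorphisms. Contact homeomorphisms turn out to suffice.

\begin{theorem}\label{ou}
For any two good measures $\nu_0,\nu_1$ on $Y$ there is a contact homeomorphism $\psi$ with $\psi_*\nu_0=\nu_1$. Given $\nu_1$ and $\ep>0$, one can take $\psi$ within $C^0$-distance $\ep$ of the identity for all good $\nu_0$ in some weak neighborhood of $\nu_1$.
\end{theorem}

We turn to the second part of Question \ref{mainq}. Let $\Jac\psi$ denote the density, with respect to $\mu$, of the absolutely continuous part of the measure $E\mapsto\mu(\psi(E))$. If uniform bounds are relaxed to integral ones then the answer is affirmative.

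\begin{theorem}\label{lp}
Every contact homeomorphism $\psi$ is the $C^0$-limit of contactomorphisms $\psi_m$ such that $f_{\psi_m}^{n+1}\to\Jac\psi$ almost everywhere, and such that the following hold for every open set $O$, every $c>0$ and every $1\leq p<\infty$.
\begin{itemize}
\item[(i)] If (\ref{vol}) holds then $1/f_{\psi_m}$ converges in $L^p_{\mathrm{loc}}(O)$.
\item[(ii)] If (\ref{vol}) holds with the inequality reversed then $f_{\psi_m}$ converges in $L^p_{\mathrm{loc}}(O)$.
\end{itemize}
Conversely, if some sequence of contactomorphisms $\psi_m\to\psi$ has $\liminf f_{\psi_m}\geq c$ almost everywhere on $O$, then (\ref{vol}) holds.
\end{theorem}

For uniform bounds the answer is negative. Let $\mathcal{H}_\mu$ be the group of contact homeomorphisms that preserve $\mu$, with the $C^0$ topology. It is completely metrizable, and its elements obey (\ref{vol}) with $O=Y$, $c=1$ and equality.

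\begin{theorem}\label{generic}
There is a dense $G_\delta$ subset of $\mathcal{H}_\mu$ whose elements are neither bounded below nor bounded above near any point of $Y$, and are weakly mixing with respect to $\mu$.
\end{theorem}

\begin{remark}
The elements of $\mathcal{H}_\mu$ that are bounded above and below everywhere are also dense (Corollary \ref{dense}). The obstruction to boundedness that we use, Proposition \ref{noshrink}, is carried by a set of measure zero, namely a short Reeb cylinder over a Legendrian sphere. We do not know whether this obstruction and (\ref{vol}) together characterize the contact homeomorphisms that are bounded below.
\end{remark}

\subsection{Outline of the paper}

Moser's method would prove Theorem \ref{main} if one could solve equations $R(H)=v$, where $R$ is a Reeb field and $v$ has mean zero. These generally cannot be solved even approximately, since they only move volume along Reeb orbits. Section \ref{avsect} replaces them by an explicit contactomorphism, supported in a thin tube around a transverse arc, that partially averages $\beta/\alpha$ along the arc without enlarging its range. Transverse arcs point in enough directions that a minimization argument then makes $\beta/\alpha$ nearly constant (Proposition \ref{equal}). This is the main new ingredient. Section \ref{mosersect} iterates it on smaller and smaller sets to prove Theorem \ref{main}, and Section \ref{lpsect} deduces Theorem \ref{lp}.

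Section \ref{ousect} proves Theorem \ref{ou} and is independent of the preceding sections. It combines a back-and-forth argument in the spirit of \cite{OU} with the idea of permuting small cubes, familiar in the symplectic setting from Katok's work \cite{Ka}. Section \ref{gensect} proves Theorem \ref{generic}. This is the only place where symplectic rigidity enters: we apply a theorem of Sikorav \cite{Si} to the Lagrangian submanifolds introduced by Mohnke \cite{Mo}. For arbitrary volume-preserving homeomorphisms generic weak mixing is due to Katok and Stepin \cite{KS}, and our deduction of it follows the method of Alpern described in \cite{AP}.

\section{Averaging along transverse arcs}\label{avsect}

We write $d$ both for a Riemannian distance on $Y$ and for the resulting uniform distance between maps. The metric $d(\phi,\psi)+d(\phi^{-1},\psi^{-1})$ on the homeomorphism group is complete and induces the $C^0$ topology. For $U\subset Y$ open, $G(U)$ denotes the group of time-one maps of contact isotopies with compact support in $U$. In this section and the next, $\alpha$ may be any contact form.

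\begin{prop}\label{equal}
Let $U\subset Y$ be a nonempty connected open set, let $\beta=u\alpha$, and let $J$ be an open interval, with compact closure in $(0,\infty)$, that contains $u(\bar U)$. Define $c>0$ by $\mu_\beta(U)=c^{n+1}\mu_\alpha(U)$. Then there are $g_m\in G(U)$ such that the functions $u_m=g_m^*\beta/\alpha$ map $\bar U$ into $J$ and converge to $c$ in $L^2(U)$.
\end{prop}

Since the $u_m$ take values in $J$, it follows that $u_m^s\to c^s$ in $L^p(U)$ for all $s\in\R$ and $p<\infty$.

We begin with a model. Give $\C^n\times\R$ coordinates $(v,z)$, where $v=x+iy$, and let
\[\lambda=\tfrac12\sum_j(x_jdy_j-y_jdx_j),\qquad \alpha_0=dz+\lambda.\]

\begin{lemma}\label{model}
Let $I$ be a compact interval, $a>0$, and $F\co I\to[a,\infty)$ a smooth function. Let $\zeta\co I\to[0,1]$ be smooth, not identically zero, and supported in the interior of $I$, and put $M=\int\zeta F/\int\zeta$. For $r>0$ let $N=\{|v|\leq r\}\times I$. Then there is a contact isotopy supported in the interior of $N$ whose time-one map pulls back $F(z)\alpha_0$ to $\tilde F\alpha_0$, where $\min F\leq\tilde F\leq\max F$ and
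\[\int_N\left(F^{n+2}-\tilde F^{n+2}\right)d\mu_{\alpha_0}\geq c_0r^{2n}\int_I\zeta\,(F-M)^2dz.\]
The constant $c_0>0$ depends only on $n$ and $a$.
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing function $\chi_1\co[0,\infty)\to[0,\infty)$ that is a positive constant near $0$, is supported in $[0,\frac12)$, and is small enough that $\chi_1(t)-t\chi_1'(t)\leq1$. Write $t=|v|^2/2$, $\chi(t)=\chi_1(t/r^2)$ and $\tilde\chi=\chi-t\chi'$, so that $0\leq\chi\leq\tilde\chi\leq1$. By the definition of $M$ there is a function $k(z)$, supported in the interior of $I$, with $k'=\zeta\,(F/M-1)$. Note that $k'>-1$. Put
\begin{equation}\label{kappa}\kappa=1+\chi(t)k'(z)=(1-\chi\zeta)+\chi\zeta\,\frac FM\end{equation}
and define
\[A(v,z)=\left(\kappa^{-1/2}v,\,z\right),\qquad B(v,z)=\left(e^{i\chi'(t)k(z)}v,\;z+\tilde\chi(t)k(z)\right).\]
Both maps are smooth and are the identity outside a compact subset of the interior of $N$. The map $A$ preserves $z$ and the rays in $\C^n$, and $\partial_t(t/\kappa)=(1+\tilde\chi k')/\kappa^2>0$. The map $B$ preserves $t$, and $\partial_z(z+\tilde\chi k)=1+\tilde\chi k'>0$. So both are diffeomorphisms, and the Jacobian determinant of $B$ is $1+\tilde\chi k'=\kappa-t\partial_t\kappa$. Using $\tilde\chi'=-t\chi''$ we find
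\[A^*\alpha_0=dz+\kappa^{-1}\lambda,\qquad B^*\alpha_0=d(z+\tilde\chi k)+\lambda+t\,d(\chi'k)=\kappa\,dz+\lambda.\]
Hence $A\circ B^{-1}$ is a contactomorphism, and it pulls back $F\alpha_0$ to $\tilde F\alpha_0$ where $\tilde F\circ B=F/\kappa$. Replacing $k$ by $sk$ for $0\leq s\leq1$ gives the required isotopy. By (\ref{kappa}), $\kappa/F$ is a convex combination of $1/F$ and $1/M$, which gives the bounds on $\tilde F$.

Now let $K=\kappa^{-n-1}$. Changing variables by $B$,
\[\int_N\tilde F^{n+2}d\mu_{\alpha_0}=\int_N\frac{F^{n+2}}{\kappa^{n+2}}(\kappa-t\partial_t\kappa)\,d\mu_{\alpha_0}=\int_NF^{n+2}\left(K+\frac{t\partial_tK}{n+1}\right)d\mu_{\alpha_0}.\]
The radial part of the measure is a multiple of $t^{n-1}dt$, and $K=1$ near $|v|=r$. So an integration by parts in $t$ replaces $t\partial_tK$ by $-n(K-1)$, and
\[\int_N\left(F^{n+2}-\tilde F^{n+2}\right)d\mu_{\alpha_0}=\frac1{n+1}\int_NF^{n+2}(1-K)\,d\mu_{\alpha_0}.\]
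By (\ref{kappa}) and the convexity of $s\mapsto s^{-n-1}$ we have $1-K\geq\chi\zeta\,(1-(M/F)^{n+1})$. The integral of $\chi$ over $\C^n$ is a positive multiple of $r^{2n}$. So the right side is at least a positive constant, depending only on $n$, times
\[r^{2n}\int_I\zeta\left(F^{n+2}-M^{n+1}F\right)dz.\]
Since $\int\zeta\,(F-M)=0$, this last integral equals
\[\int_I\zeta\left(F^{n+2}-M^{n+2}-(n+2)M^{n+1}(F-M)\right)dz,\]
which is at least $a^n\int_I\zeta\,(F-M)^2dz$ by Taylor's theorem.
\end{proof}

In the setting of Proposition \ref{equal}, let $\mathcal F$ be the set of those functions $g^*\beta/\alpha$, with $g\in G(U)$, that map $\bar U$ into $J$. For $f\in\mathcal F$ put $\mathcal E(f)=\int_Uf^{n+2}d\mu_\alpha$. The point of the next lemma is that neither the box nor the constant depends on $f$.

\begin{lemma}\label{box}
Let $q\in U$ and let $X$ be a contact vector field with $\alpha(X)>0$ at $q$. There are a coordinate box $D\times[-\ell,\ell]\subset U$ centered at $q$, in which $X=\partial_z$, and a constant $c_1>0$, with the following property. For every $f\in\mathcal F$ there is a continuous function $M\co D\to\R$ such that
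\[\mathcal E(f)-\inf_{\mathcal F}\mathcal E\geq c_1\int_{D\times[-\ell,\ell]}\left(f(p,z)-M(p)\right)^2dp\,dz.\]
\end{lemma}

\begin{proof}
Near $q$, $X$ is the Reeb field of $\alpha/\alpha(X)$. So the Darboux theorem gives coordinates centered at $q$, on a subset of $U$, in which $X=\partial_z$ and $\alpha=w\alpha_0$ with $w>0$. Choose a closed cube $D\subset\C^n$ centered at $0$ and $\ell>0$ such that $D\times[-2\ell,2\ell]$ lies in the chart. Let $\zeta\co\R\to[0,1]$ be smooth, equal to $1$ on $[-\ell,\ell]$, and supported in $(-2\ell,2\ell)$.

For $p\in D$ let $Z_p$ be the inverse of the function $z\mapsto\int_0^zw(p,z')dz'$, and let $I_p=Z_p^{-1}([-2\ell,2\ell])$. Writing $\lambda_p$ for the value of $\lambda$ at $p$, a linear function on $\C^n$, define for $s\in I_p$ and small $v$
\[e_p(v,s)=\left(p+\sqrt{Z_p'(s)}\,v,\;Z_p(s)-\sqrt{Z_p'(s)}\,\lambda_p(v)\right).\]
This is the composition of $(v,s)\mapsto(\sqrt{Z_p'(s)}\,v,Z_p(s))$, which pulls back $\alpha_0$ to $Z_p'\alpha_0$, with $(v,z)\mapsto(p+v,z-\lambda_p(v))$, which preserves $\alpha_0$. So $e_p$ is an embedding and $e_p^*\alpha=h_p\alpha_0$, where $h_p(0,s)=1$. There is $L>0$, independent of $p$ and $r$, such that the tube $e_p(\{|v|\leq r\}\times I_p)$ projects into the ball of radius $Lr$ around $p$. For small $r$ the tubes with $p\in D\cap3Lr\Z^{2n}$ are therefore disjoint and contained in $U$.

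Now fix $f\in\mathcal F$. In each of these tubes apply Lemma \ref{model} with $F(s)=f(p,Z_p(s))$, with $a=\inf J$, and with cutoff $\zeta\circ Z_p$. The weighted mean $M=M(p)$ is continuous in $p$ and independent of $r$. Let $g\in G(U)$ be the product of the resulting maps, and put $f_r=g^*(f\alpha)/\alpha$.

In the coordinates $e_p$ we have $h_p=1+O(r)$ and $f=(1+O(r))F$ on the tube, where the implied constants depend on $f$ but not on $p$ or $r$. Since $g$ preserves the tube, it follows that $f_r=(1+O(r))\tilde F$ there. The values of $\tilde F$ lie in the compact interval $f(\bar U)\subset J$, so $f_r\in\mathcal F$ for small $r$. Moreover
\[\mathcal E(f)-\mathcal E(f_r)\geq\sum_p\left(c_0r^{2n}\int\zeta(z)\left(f(p,z)-M(p)\right)^2w(p,z)\,dz-O(r^{2n+1})\right).\]
As $r\to0$ the right side converges to $c_0(3L)^{-2n}\int_D\int\zeta\,(f-M)^2w\,dz\,dp$. The lemma follows because $w$ has a positive lower bound on the box.
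\end{proof}

\begin{proof}[Proof of Proposition \ref{equal}]
Choose $u_m\in\mathcal F$ with $\mathcal E(u_m)\to\inf_{\mathcal F}\mathcal E$, and let $q\in U$. If $X$ is as in Lemma \ref{box} then, on the box, $u_m$ differs from a function independent of $z$ by a term tending to $0$ in $L^2$. So, writing $\phi_X^t$ for the flow of $X$, there are a neighborhood $W$ of $q$ and $\tau>0$ with
\begin{equation}\label{inv}\sup_{|t|\leq\tau}\|u_m\circ\phi_X^t-u_m\|_{L^2(W)}\to0.\end{equation}
Every tangent vector at $q$ is the value of a contact vector field, so we can choose such fields $X_1,\dots,X_{2n+1}$ forming a basis at $q$. For $t\in\R^{2n+1}$ put $\Phi_t=\phi_{X_1}^{t_1}\circ\dots\circ\phi_{X_{2n+1}}^{t_{2n+1}}$. The flows have bounded Jacobians, so a telescoping sum shows that (\ref{inv}) holds with $\Phi_t$ in place of $\phi_X^t$ after $W$ and $\tau$ are shrunk. The map $(y,t)\mapsto(y,\Phi_t(y))$ is a local diffeomorphism at $(q,0)$. Integrating over $t$, we obtain a neighborhood $W_q$ of $q$ with
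\[\int_{W_q\times W_q}|u_m(y)-u_m(y')|^2\,d\mu_\alpha(y)\,d\mu_\alpha(y')\to0.\]
Thus $u_m$ minus its mean over $W_q$ tends to $0$ in $L^2(W_q)$. If $W_q$ meets $W_{q'}$, the difference of the two means tends to $0$. As $U$ is connected, there are constants $b_m\in J$ with $u_m-b_m\to0$ in $L^2_{\mathrm{loc}}(U)$, and hence in $L^2(U)$ by boundedness. Finally $\int_Uu_m^{n+1}d\mu_\alpha=\mu_\beta(U)$ for every $m$, so $b_m\to c$.
\end{proof}

\section{Moser's theorem for contact forms}\label{mosersect}

The maps in Proposition \ref{equal} have no reason to converge. To force convergence we will apply the proposition on smaller and smaller sets, on each of which the two volumes must agree exactly.

Call a nonempty connected open set $V\subset Y$ \textbf{polyhedral} if $Y\setminus V$ is a subcomplex of some smooth triangulation of $Y$. This class is preserved by diffeomorphisms and contains $Y$. By subdivision, it also contains any set obtained from an open top-dimensional simplex of a smooth triangulation by removing finitely many disjoint closed linear simplices lying inside it.

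\begin{lemma}\label{balance}
Let $V$ be polyhedral and $\ep>0$. There are distinct open top-dimensional simplices $\Delta_1,\dots,\Delta_N\subset V$ of a smooth triangulation, of diameter less than $\ep$ and of total measure $\mu_\alpha(V)$, with the following property. For every $\delta>0$ there is $\eta>0$ such that, if $\beta=u\alpha$ obeys
\[\mu_\beta(V)=\mu_\alpha(V)\quad\mbox{and}\quad\int_V|u^{n+1}-1|\,d\mu_\alpha<\eta,\]
then some $\phi\in G(V)$ has $d(\phi,\id)<\delta$, $|\log f_\phi|<\delta$, and $\mu_\beta(\phi(\Delta_i))=\mu_\alpha(\Delta_i)$ for all $i$.
\end{lemma}

\begin{proof}
Take a fine triangulation in which $Y\setminus V$ is a subcomplex, and let the $\Delta_i$ be its open top-dimensional simplices in $V$. Form the graph whose vertices are the $\Delta_i$ and whose edges are the open codimension-one faces in $V$. It is connected, because removing the codimension-two skeleton does not disconnect $V$. Choose a spanning tree. After moving the triangulation by a small diffeomorphism supported in $V$, we may assume that each face $e$ of the tree has a point at which it is transverse to the Reeb field $R$ of $\alpha$. Around these points choose disjoint balls $B_e$, each contained in the union of $e$ and its two adjacent simplices.

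Let $W_e$ be the union of the simplices in one of the two components of the tree with $e$ removed. Let $\phi_e^s$ be the flow of a contact Hamiltonian $H_e\geq0$ that is positive at the chosen point and has very small support in $B_e$. By Stokes' theorem
\[\left.\frac d{ds}\right|_{s=0}\mu_\alpha(\phi_e^s(W_e))=(n+1)\int_{W_e}R(H_e)\,d\mu_\alpha=\pm(n+1)\int_eH_e\,(d\alpha)^n\neq0.\]
Given $\delta$, choose $s_0>0$ so small that the $\phi_e^s$ with $|s|\leq s_0$ obey the two required estimates, and that the numbers $\mu_\alpha(\phi_e^{\pm s_0}(W_e))-\mu_\alpha(W_e)$ have opposite signs. Let $\eta>0$ be smaller than the absolute values of all these numbers.

For $\beta$ as in the statement, $\mu_\beta$ and $\mu_\alpha$ differ by less than $\eta$ on every Borel subset of $V$. So the intermediate value theorem gives $s_e\in[-s_0,s_0]$ with $\mu_\beta(\phi_e^{s_e}(W_e))=\mu_\alpha(W_e)$. Let $\phi=\prod_e\phi_e^{s_e}$. For $e'\neq e$ the ball $B_{e'}$ is, up to a null set, contained in $W_e$ or disjoint from it. Hence $\mu_\beta(\phi(W_e))=\mu_\alpha(W_e)$ for every $e$, and the same equality holds for $V$. The indicator function of each $\Delta_i$ is almost everywhere a linear combination of those of $V$ and the $W_e$, so the lemma follows.
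\end{proof}

Next we convert approximate equality of two forms into exact equality on a large set.

\begin{lemma}\label{freeze}
For every $\theta>0$ there is $\delta>0$, depending only on $\theta$ and $n$, with the following property. If $\beta=u\alpha$ and $|\log u|<\delta$ on a nonempty open set $W$, then there is $g\in G(W)$ such that $|\log(g^*\beta/\alpha)|<\theta$ on $W$, and $g^*\beta=\alpha$ on an open subset of $W$ of measure at least $\frac45\mu_\alpha(W)$.
\end{lemma}

\begin{proof}
Let $Q=[0,1]^{2n+1}$ with the form $\alpha_{\mathrm{st}}=dz-y\cdot dx$, and let $Q'$ be the concentric closed cube of volume $\frac9{10}$. Fix a cutoff function $\sigma$ supported in the interior of $Q$ and equal to $1$ near $Q'$. Suppose that $F\co Q\to\R$ is $C^\infty$-close to $1$, and put $F_t=1+t(F-1)$. The Reeb field $R_t$ of $F_t\alpha_{\mathrm{st}}$ is close to $\partial_z$. So the equation $R_t(H_t)=-\partial_t\log F_t$, with $H_t=0$ on $\{z=\frac12\}$, has a $C^\infty$-small solution near the support of $\sigma$. Let $g_t$ be the isotopy whose contact Hamiltonian with respect to $F_t\alpha_{\mathrm{st}}$ is $\sigma H_t$. It is $C^\infty$-small, so $\sigma=1$ near $g_t(Q')$, and therefore $\frac d{dt}g_t^*(F_t\alpha_{\mathrm{st}})=0$ on $Q'$. We conclude that there are $k\geq1$ and $\delta\in(0,1)$ such that, whenever $\|F-1\|_{C^k}<3\delta$, the function $\log(g_1^*(F\alpha_{\mathrm{st}})/\alpha_{\mathrm{st}})$ vanishes on $Q'$ and has absolute value less than $\theta$ on $Q$.

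For $r>0$, $a,b\in r\Z^n$ and $c\in r^2\Z$, the map
\[e(x,y,z)=(a+rx,\;b+ry,\;c+r^2z+r\,b\cdot x)\]
obeys $e^*\alpha_{\mathrm{st}}=r^2\alpha_{\mathrm{st}}$. The sets $e(Q)$ tile $\R^{2n+1}$, and in any bounded region they have diameter $O(r)$. Cover almost all of $W$ by finitely many disjoint open subsets, each relatively compact in a chart in which $\alpha=\alpha_{\mathrm{st}}$. For small $r$, the tiles contained in these subsets fill more than $\frac9{10}$ of the measure of $W$. For each such tile $F=u\circ e$ has $|F-1|<2\delta$, and its derivatives of orders $1$ through $k$ are $O(r)$. So for small $r$ the previous paragraph applies in every tile.
\end{proof}

\begin{lemma}\label{step}
Let $V$ be polyhedral, let $\beta=u\alpha$ with $\mu_\beta(V)=\mu_\alpha(V)$, let $J\subset(0,\infty)$ be an open interval containing $u(\bar V)$, and let $\ep>0$. Then there are $g\in G(V)$, a compact set $C\subset V$, and disjoint polyhedral sets $V_1,\dots,V_N\subset V\setminus C$ such that:
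\begin{itemize}
\item[(i)] $g^*\beta/\alpha$ maps $\bar V$ into $J$ and equals $1$ on $C$;
\item[(ii)] $\diam V_i<\ep$ and $\mu_\beta(g(V_i))=\mu_\alpha(V_i)$ for each $i$;
\item[(iii)] the $V_i$ and the interior of $C$ cover almost all of $V$, and $\sum_i\mu_\alpha(V_i)\leq\frac12\mu_\alpha(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
The equality of volumes implies that $1\in J$. Choose $\theta>0$ with $[e^{-\theta},e^\theta]\subset J$, and an open interval $J'\supset u(\bar V)$ with compact closure in $J$. Choose $\delta>0$ such that $e^{\pm\delta}J'\subset J$, $e^{(n+1)\delta}<2$, and Lemma \ref{freeze} holds for $\theta$ and $2\delta$. Let the $\Delta_i$ and $\eta$ be given by Lemma \ref{balance}.

By Proposition \ref{equal} we can pull back $\beta$ by an element of $G(V)$ to a form $u_1\alpha$ such that $u_1(\bar V)\subset J'$, $\int_V|u_1^{n+1}-1|d\mu_\alpha<\eta$, and $|\log u_1|<\delta$ outside a subset of $V$ of measure less than $\frac1{20}\mu_\alpha(V)$. Pull back further by the map $\phi$ of Lemma \ref{balance}. The resulting form $u_2\alpha$, where $u_2=(u_1\circ\phi)f_\phi$, gives each $\Delta_i$ the same volume as $\alpha$ does. Also $u_2(\bar V)\subset J$, and the open set $W=\{|\log u_2|<2\delta\}\cap\bigcup_i\Delta_i$ has measure at least $\frac9{10}\mu_\alpha(V)$. Finally pull back by the element of $G(W)$ given by Lemma \ref{freeze}, which preserves each $\Delta_i$. Let $g$ be the composition of these three maps.

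Then $g^*\beta/\alpha$ maps $\bar V$ into $J$, and it equals $1$ on an open subset of $\bigcup_i\Delta_i$ of measure greater than $\frac12\mu_\alpha(V)$. Let $C$ be a finite union of disjoint closed top-dimensional linear simplices in this subset with $\mu_\alpha(C)\geq\frac12\mu_\alpha(V)$, and put $V_i=\Delta_i\setminus C$. The forms $\alpha$ and $g^*\beta$ give equal volumes to $\Delta_i$ and to $\Delta_i\cap C$, and hence to $V_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We construct maps $\psi_m\in G(Y)$, increasing compact sets $C_m$, and finite families $\mathcal V_m$ of disjoint polyhedral subsets of $Y\setminus C_m$, such that:
\begin{itemize}
\item $\psi_m^*\beta/\alpha$ takes values in $J$ and equals $1$ on $C_m$;
\item $\mu_\beta(\psi_m(V))=\mu_\alpha(V)$ for every $V\in\mathcal V_m$;
\item the members of $\mathcal V_m$ have total measure at most $2^{-m}\mu_\alpha(Y)$, and together with the interior of $C_m$ they cover almost all of $Y$.
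\end{itemize}
Start with $\psi_0=\id$, $C_0=\varnothing$ and $\mathcal V_0=\{Y\}$.

If $m$ is even, apply Lemma \ref{step} with $\ep=2^{-m}$ in each $V\in\mathcal V_m$, to the forms $\alpha$ and $\psi_m^*\beta$. Let $g$ be the product of the resulting maps and put $\psi_{m+1}=\psi_m\circ g$. Add the new compact sets to $C_m$ to form $C_{m+1}$, and let $\mathcal V_{m+1}$ consist of all the new sets $V_i$.

If $m$ is odd, do the same for the inverse map. That is, apply the lemma with $\ep=2^{-m}$ in each $\psi_m(V)$, with $\beta$, $(\psi_m^{-1})^*\alpha$ and $\{1/s\mid s\in J\}$ in the roles of $\alpha$, $\beta$ and $J$. Put $\psi_{m+1}^{-1}=\psi_m^{-1}\circ g$, and use the images under $\psi_{m+1}^{-1}$ of the sets produced by the lemma to form $C_{m+1}$ and $\mathcal V_{m+1}$. In both cases the three properties persist.

For $l\geq m$, the map $\psi_m^{-1}\circ\psi_l$ preserves each member of $\mathcal V_m$ and is the identity elsewhere. So
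\[d(\psi_l,\psi_m)\leq\max_{V\in\mathcal V_m}\diam\psi_m(V),\qquad d(\psi_l^{-1},\psi_m^{-1})\leq\max_{V\in\mathcal V_m}\diam V.\]
Both maxima are nonincreasing in $m$. The odd steps make the first tend to zero, and the even steps do the same for the second. Hence $\psi_m$ converges to a homeomorphism $\psi$. Let $\Omega$ be the union of the interiors of the $C_m$. It has full measure, each of its compact subsets lies in the interior of some $C_m$, and $\psi_l=\psi_m$ on $C_m$ for $l\geq m$. This proves (i) and (ii).

Finally $f_{\psi_m}=(\psi_m^*\beta/\alpha)/(u\circ\psi_m)$ is bounded above and away from zero uniformly in $m$, and $\mu_\beta(\psi(\Omega))=\mu_\alpha(\Omega)=\mu_\beta(Y)$.
\end{proof}

\begin{remark}\label{start}
The induction can be started from any finite family $\mathcal V_0$ of disjoint polyhedral sets that covers almost all of $Y$ and on whose members $\mu_\alpha$ and $\mu_\beta$ agree. In that case $d(\psi,\id)\leq\max_{V\in\mathcal V_0}\diam V$.
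\end{remark}

\section{Jacobians and $L^p$ bounds}\label{lpsect}

We will use twice the fact that, for any finite Borel measure $\nu$ on $Y$, there are arbitrarily fine smooth triangulations whose codimension-one skeleton is $\nu$-null. To see this, take a smooth family of diffeomorphisms $\Theta_s$ near the identity, parametrized by a ball in a Euclidean space, such that $s\mapsto\Theta_s(y)$ is a submersion for each $y$. If $Z$ is the skeleton of a fine triangulation then Fubini's theorem gives $\nu(\Theta_s^{-1}(Z))=0$ for almost every $s$.

\begin{proof}[Proof of Theorem \ref{lp}]
Let $\nu(E)=\mu(\psi(E))$. For each $m$ take a triangulation of mesh less than $1/m$ with $\nu$-null skeleton. Let $\rho_m$ be the function equal to $\nu(\Delta)/\mu(\Delta)>0$ on each open top-dimensional simplex $\Delta$.

We claim that $\rho_m\to\Jac\psi$ in measure. The contribution of the absolutely continuous part of $\nu$ converges to $\Jac\psi$ in $L^1$, since averaging over simplices does not increase $L^1$ norms and converges to the identity on continuous functions. For the singular part $\nu_s$ and any $\ep>0$, choose a compact $\mu$-null set $K$ with $\nu_s(Y\setminus K)<\ep$. The simplices meeting $K$ have total $\mu$-measure tending to zero, and the contribution of $\nu_s$ on the others has integral less than $\ep$. This proves the claim.

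As a contactomorphism $\phi$ tends to $\psi$, the measure $E\mapsto\mu(\phi(E))$ tends weakly to $\nu$, so $\mu(\phi(\Delta))\to\nu(\Delta)$ for each $\Delta$. Choose $\phi$ sufficiently close to $\psi$, and in particular with $d(\phi,\psi)<1/m$. Then apply Proposition \ref{equal} in each $\Delta$ to the form $f_\phi\alpha$. By (\ref{jac}) we obtain a contactomorphism $g$, preserving each simplex, such that $\psi_m=\phi\circ g$ obeys
\[\left\|f_{\psi_m}^{\pm1}-\rho_m^{\pm1/(n+1)}\right\|_{L^m(Y)}<\frac1m\]
for both choices of sign. We have $d(\psi_m,\psi)\leq d(\phi,\psi)+d(\psi\circ g,\psi)\to0$. After passing to a subsequence, both $\rho_m$ and $f_{\psi_m}^{n+1}$ converge to $\Jac\psi$ almost everywhere. If (\ref{vol}) holds, then on any compact subset of $O$ we have $\rho_m\geq c^{n+1}$ for large $m$, so (i) follows from the bounded convergence theorem. The proof of (ii) is the same.

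For the converse, let $K$ be a compact subset of an open set $V\subset O$. Then $\psi_m(K)\subset\psi(V)$ for large $m$, so (\ref{jac}) and Fatou's lemma give $\mu(\psi(V))\geq c^{n+1}\mu(K)$. Now take the supremum over $K$.
\end{proof}

\begin{cor}\label{dense}
A dense subset of $\mathcal H_\mu$ consists of maps that are bounded above and below near every point, and that are smooth and preserve $\alpha$ up to sign on an open set of full measure.
\end{cor}

\begin{proof}
Let $\psi\in\mathcal H_\mu$ and $\ep>0$. Theorem \ref{lp} gives $\psi_m\to\psi$ with $f_{\psi_m}^{n+1}\to1$ in $L^1$. So for large $m$, Lemma \ref{balance} applies to $\beta=f_{\psi_m}\alpha$ with $V=Y$ and $\delta=\ep$, and yields a map $\phi$. Apply Remark \ref{start} to $\phi^*\beta$ and the simplices $\Delta_i$ to obtain a contact homeomorphism $h$. Then $\psi_m\circ\phi\circ h$ lies in $\mathcal H_\mu$ and has the stated properties. Since $d(\phi\circ h,\id)<2\ep$, it is as close to $\psi$ as we like.
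\end{proof}

\section{Homeomorphic measures}\label{ousect}

Consider a Darboux chart in which $\xi=\ker(dz-y\cdot dx)$ and $\sum_j|y_j|<1$. For $(a,b,c)$ in the chart, the vector field
\[(x-a)\cdot\partial_x+(y-b)\cdot\partial_y+\left(2(z-c)-b\cdot(x-a)\right)\partial_z\]
is contact and points out of every face of every coordinate cube centered at $(a,b,c)$. We refer to closed coordinate cubes in such charts simply as \textbf{cubes}. Cutting off the Hamiltonian and flowing backward shows that, for any neighborhood $U$ of a cube $Q$, elements of $G(U)$ can map $Q$ into an arbitrarily small neighborhood of its center.

\begin{lemma}\label{move}
Let $\nu$ be a Borel probability measure on $Y$, and let $T\co Y\to Y$ be a Borel map with $d(T(y),y)<\ep$ for $\nu$-almost every $y$. Then there are $g_m\in G(Y)$ with $d(g_m,\id)<2\ep$ that converge to $T$ in $\nu$-measure. In particular $(g_m)_*\nu\to T_*\nu$ weakly.
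\end{lemma}

\begin{proof}
Let $\eta>0$. By Lusin's theorem there is a compact set $K$ with $\nu(K)>1-\eta$ on which $T$ is continuous and $d(T(y),y)<\ep$. Cover $\nu$-almost all of $Y$ by finitely many disjoint open subsets of charts as above. In each, take the cubes of a fine grid whose walls are $\nu$-null, shrink them slightly, and discard those that miss $K$. This gives disjoint cubes $Q_1,\dots,Q_N$ with $\nu(K\cap\bigcup_iQ_i)>1-2\eta$, $\diam Q_i<\ep/3$, and $\diam T(K\cap Q_i)<\eta$.

Let $p_i$ be the center of $Q_i$. Choose $q_i$ within $\eta$ of $T(K\cap Q_i)$, with $d(p_i,q_i)<4\ep/3$ and with all $2N$ points distinct. As $\dim Y\geq3$, we can join each $p_i$ to $q_i$ by disjoint arcs of length less than $4\ep/3$. Since $G(U)$ acts transitively on any connected open set $U$, there is $g'\in G(Y)$ with $g'(p_i)=q_i$, supported in disjoint neighborhoods of the arcs of diameter less than $4\ep/3$. Let $g''$ be supported in disjoint neighborhoods of the $Q_i$ of diameter less than $\ep/3$, and let it shrink each $Q_i$ so far that $g'(g''(Q_i))$ lies within $\eta$ of $q_i$. Then $g=g'\circ g''$ has $d(g,\id)<2\ep$, and $d(g(y),T(y))<3\eta$ outside a set of measure less than $2\eta$.
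\end{proof}

By a \textbf{tiling} we mean a Borel partition $A_1,\dots,A_N$ of $Y$ obtained from a smooth triangulation by assigning each lower-dimensional open simplex to an adjacent top-dimensional one. Say that $A_i$ and $A_j$ are \textbf{neighbors} if their closures meet; this includes the case $i=j$. The resulting graph is connected.

\begin{lemma}\label{couple}
For every good measure $\nu$ and $\ep>0$ there is a weak neighborhood $\mathcal N(\nu,\ep)$ of $\nu$ with the following property. If $\nu',\nu''\in\mathcal N(\nu,\ep)$ are good, then there are $g_m\in G(Y)$ with $d(g_m,\id)<2\ep$ and $(g_m)_*\nu'\to\nu''$. If $\ep>\diam Y$ then $\mathcal N(\nu,\ep)$ may be taken to contain all good measures.
\end{lemma}

\begin{proof}
By Lemma \ref{move} it suffices to find a Borel map $T$ with $T_*\nu'=\nu''$ that moves almost every point by less than $\ep$. A finite Borel measure without atoms can be sent by a Borel map to any other measure of the same mass, and this already proves the last sentence.

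In general take a tiling with $\diam A_i<\ep/2$ and $\nu(\partial A_i)=0$. If $\nu'$ and $\nu''$ are weakly close to $\nu$, then $\nu'(A_i)$ and $\nu''(A_i)$ are close to the positive number $\nu(A_i)$. Passing the small differences along a spanning tree gives numbers $\pi_{ij}\geq0$, vanishing unless $A_i$ and $A_j$ are neighbors, with $\sum_j\pi_{ij}=\nu'(A_i)$ and $\sum_i\pi_{ij}=\nu''(A_j)$. Split each $A_i$ into Borel sets $A_{ij}$ with $\nu'(A_{ij})=\pi_{ij}$. Let $T$ map $A_{ij}$ into $A_j$, sending $\nu'|_{A_{ij}}$ to a multiple of $\nu''|_{A_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ou}]
We show that if $\nu_0\in\mathcal N(\nu_1,\ep_0)$ then there is a contact homeomorphism $\psi$ with $\psi_*\nu_0=\nu_1$ and $d(\psi,\id)\leq4\ep_0$. This gives both assertions, the first by taking $\ep_0>\diam Y$.

Fix a metric for the weak topology, and put $a_{-2}=a_{-1}=\id$. For $k\geq0$ we will choose $g_k\in G(Y)$ with $d(g_k,\id)<2\ep_k$, and set
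\[a_k=g_k\circ a_{k-2},\qquad\nu_{k+2}=(g_k)_*\nu_k.\]
At the start of step $k$, the measures $\nu_k$ and $\nu_{k+1}$ will lie in a common neighborhood of the form $\mathcal N(\cdot,\ep_k)$. First choose $\ep_{k+1}$ so small that, whenever $d(g,\id)<2\ep_{k+1}$, the maps $g\circ a_{k-1}$ and $a_{k-1}$ are within $2^{-k}\ep_0$ of each other in the complete metric. Then use Lemma \ref{couple} to choose $g_k$ so that $\nu_{k+2}$ lies in $\mathcal N(\nu_{k+1},\ep_{k+1})$ and is within $2^{-k}$ of $\nu_{k+1}$. This completes the step.

The sequences $a_{2j}$ and $a_{2j+1}$ converge to contact homeomorphisms $a$ and $b$, with $d(a,\id)+d(b,\id)\leq4\ep_0$. Moreover $a_*\nu_0=\lim\nu_{2j}=\lim\nu_{2j+1}=b_*\nu_1$. So we may take $\psi=b^{-1}\circ a$.
\end{proof}

\section{Generic volume-preserving contact homeomorphisms}\label{gensect}

\subsection{An obstruction to uniform bounds}

We use the following theorem of Sikorav (\cite{Si}; see also \cite[Section 3.2]{Po}). \emph{Suppose that the periods of the Liouville form on a closed embedded Lagrangian submanifold $L\subset\R^{2n+2}$ form the group $a\Z$, where $a>0$. If $L$ lies in the product of $\R^{2n}$ with a disk of area $A$ in $\R^2$, then $a\leq A$.}

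By a \textbf{Reeb cylinder} we mean the image $S$ of an embedding $\Lambda\times[0,T]\to Y$ of the form $(q,t)\mapsto\phi_R^t(q)$, where $T>0$, $\Lambda$ is a Legendrian sphere, and $\phi_R^t$ is the Reeb flow of $\alpha$. Every nonempty open set contains one. A Reeb cylinder has measure zero, and removing it from a connected open set that contains it leaves a connected set. Indeed it has codimension at least two if $n\geq2$, and if $n=1$ it is an annulus, whose two sides can be joined by going around its boundary.

\begin{prop}\label{noshrink}
For every Reeb cylinder $S$ and $c>0$ there is $\delta(S,c)>0$ such that every contactomorphism $g$ with $f_g\geq c$ on $S$ has $\diam g(S)\geq\delta(S,c)$.
\end{prop}

\begin{proof}
The form $\alpha$ pulls back to $dt$ on $\Lambda\times[0,T]$. As in \cite{Mo}, fix an embedded circle $\gamma$ in the rectangle $\{(t,s)\}=(0,T)\times(0,1)$, and let $a$ be the area it encloses.

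By compactness there are $\delta_0,C>0$ such that any subset of $Y$ of diameter $\delta<\delta_0$ lies in a chart in which $\alpha=dz-y\cdot dx$, and $z$ varies by at most $C\delta$ on the subset. Suppose that $\delta=\diam g(S)<\delta_0$. Write $g(\phi_R^t(q))=(x,y,z)$ in such a chart, and let $F(q,t)$ be the value of $g^*\alpha/\alpha$ at $\phi_R^t(q)$, so that $|F|\geq c$. Define
\[\iota\co\Lambda\times\gamma\to T^*\R^{n+1},\qquad\iota(q,t,s)=(x,z;p_x,p_z)=\left(x,z;-\frac sFy,\frac sF\right).\]
Since $p_z\neq0$, one recovers $(x,y,z)$, then $(q,t)$, and then $s$ smoothly from the image point, so $\iota$ is an embedding. It pulls back the Liouville form to $\frac sF(dz-y\cdot dx)=s\,dt$. So its image is Lagrangian, with period group $a\Z$. Its projection to the $(z,p_z)$-plane lies in a rectangle of area $2C\delta/c$, which an area-preserving affine map carries into a disk of area $4C\delta/c$. Sikorav's theorem now gives $\delta\geq ac/(4C)$.
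\end{proof}

\subsection{Proof of Theorem \ref{generic}}

For a nonempty open set $O$ and $c>0$, let $\mathcal U_{O,c}$ consist of those $\psi\in\mathcal H_\mu$ such that $\diam\psi(S)<\delta(S,c)$ for some Reeb cylinder $S\subset O$. This set is open. By Proposition \ref{noshrink}, none of its elements is a $C^0$-limit of contactomorphisms whose conformal factors are at least $c$ on $O$.

\begin{lemma}\label{udense}
The set $\mathcal U_{O,c}$ is dense in $\mathcal H_\mu$.
\end{lemma}

\begin{proof}
Let $\psi\in\mathcal H_\mu$ and $\ep>0$. Choose an open ball $B\subset O$ of diameter less than $\ep$, a cube $Q\subset B$, and a Reeb cylinder $S\subset Q$. Let $B'$ be an open neighborhood of the center of $Q$ with $\diam\psi(B')<\delta(S,c)$, and choose $\sigma\in G(B)$ with $\sigma(S)\subset B'$.

The forms $\alpha$ and $\sigma^*\alpha$ give the same volume to the connected open set $B\setminus S$. So Proposition \ref{equal} gives $g_m\in G(B\setminus S)$ with $f_{\sigma\circ g_m}^{n+1}\to1$ in $L^1(Y)$. By (\ref{jac}), $(\sigma\circ g_m)_*\mu\to\mu$ in total variation. Theorem \ref{ou} then gives contact homeomorphisms $h_m\to\id$ such that $\theta_m=h_m\circ\sigma\circ g_m$ lies in $\mathcal H_\mu$. Since $g_m$ fixes $S$, for large $m$ we have $\theta_m(S)=h_m(\sigma(S))\subset B'$ and $d(\theta_m,\id)<2\ep$. Thus $\psi\circ\theta_m\in\mathcal U_{O,c}$, and this map is arbitrarily close to $\psi$ when $\ep$ is small.
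\end{proof}

Let $\mathrm{Aut}(Y,\mu)$ be the group of measure-preserving automorphisms, with the topology of convergence in measure. The inclusion of $\mathcal H_\mu$ into it is continuous.

\begin{lemma}\label{mix}
If an open set $\mathcal W\subset\mathrm{Aut}(Y,\mu)$ contains all mixing automorphisms, then $\mathcal W\cap\mathcal H_\mu$ is $C^0$-dense in $\mathcal H_\mu$.
\end{lemma}

\begin{proof}
Let $\psi\in\mathcal H_\mu$ and $\ep>0$. Take a tiling such that all $A_i$ and $\psi(A_i)$ have diameter less than $\ep/3$. Define a stochastic matrix $P$ by $P_{ij}=\mu(A_i\cap\psi^{-1}(A_j))/\mu(A_i)$. Define another, $L$, by setting $L_{ij}=\tau/\mu(A_i)$ for distinct neighbors and $L_{ij}=0$ for non-neighbors, with $\tau>0$ small enough that the diagonal entries are positive. The probability vector $(\mu(A_i))$ is stationary for both matrices.

By stationarity, the $P$-successors of a set of indices have at least as much mass as the set itself. The $L$-successors of a nonempty proper set strictly contain it. So some power of $PL$ has all entries positive, and the two-sided stationary Markov shift with matrix $PL$ is mixing and has no atoms. Identify its measure space with $(Y,\mu)$ so that the time-zero partition corresponds to $\{A_i\}$. We obtain a mixing $T\in\mathrm{Aut}(Y,\mu)$. For almost every $y\in A_i$, the point $T(y)$ lies in a neighbor of some $A_j$ that meets $\psi(A_i)$, so $d(T(y),\psi(y))<\ep$.

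Lemma \ref{move} gives $g_m\in G(Y)$ with $d(g_m,\id)<2\ep$ that converge in measure to $T\circ\psi^{-1}$. Then $(g_m)_*\mu\to\mu$, so Theorem \ref{ou} gives contact homeomorphisms $h_m\to\id$ with $h_m\circ g_m\in\mathcal H_\mu$. The maps $h_m\circ g_m\circ\psi$ converge in measure to $T$. For large $m$ they therefore lie in $\mathcal W$, and they are within $3\ep$ of $\psi$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{generic}]
Intersect the sets $\mathcal U_{O,c}$ over all $O$ in a countable base and all positive rational $c$. By Lemma \ref{udense} and Baire's theorem this is a dense $G_\delta$ subset of $\mathcal H_\mu$, and its elements are not bounded below near any point. Its image under inversion is a dense $G_\delta$ whose elements are not bounded above near any point. The weakly mixing automorphisms form a $G_\delta$ subset of $\mathrm{Aut}(Y,\mu)$ \cite{Ha}, so by Lemma \ref{mix} the weakly mixing elements of $\mathcal H_\mu$ form a third dense $G_\delta$. The intersection of these three sets is as required.
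\end{proof}

\end{document}
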